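\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\lat}{lat}
\DeclareMathOperator{\piv}{piv}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title[Nielsen classes in 2-bridge link groups]{The Nielsen classes of generating pairs of 2-bridge link groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the generating pairs of all hyperbolic 2-bridge knot and link groups up to Nielsen equivalence. In particular:
\begin{enumerate}
\item The group of a hyperbolic 2-bridge link with two components has exactly two Nielsen classes of generating pairs.
\item For a knot that is not a double twist knot, the only classes are those of the two meridian pairs and of the pairs constructed by Heusener and Weidmann, and these are all distinct.
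\item For a double twist knot there are at most finitely many further classes. They are obtained by extracting roots.
\end{enumerate}
\end{abstract}

\maketitle

\section*{Introduction}

This article gives the complete list of Nielsen classes of generating pairs for the group of every hyperbolic 2-bridge knot or link.

\smallskip By a theorem of Delzant \cite{D}, the generating pairs of a torsion-free word hyperbolic group fall into finitely many Nielsen classes. Heusener and Weidmann \cite{HW} showed that the group of a hyperbolic 2-bridge knot has infinitely many. Such a group is generated by its upper meridian pair $(a_+,b_+)$ and also by its lower meridian pair $(a_-,b_-)$. If $(a,b)$ is one of them, $gag^{-1}=b$, and $l$ is the longitude commuting with $a$, then every pair $(a,gl^j)$ generates. It is proved in \cite{HW} that these pairs are pairwise inequivalent for large $j$. This leaves open what the other generating pairs are. We show that the only further possibility is to take a root of the second entry.

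\begin{thm}\label{thma}
Let $G$ be the group of a hyperbolic $2$-bridge knot or link. Every generating pair of $G$ is Nielsen equivalent to $(a,b)$ or to $(a,g)$, where $(a,b)$ is the upper or lower meridian pair and some power of $g$ conjugates $a$ to $b$.
\end{thm}

Proper roots are needed only for double twist knots. If the knot has a double twist diagram whose lower twist region has $2N$ crossings, we put $N_-=N$ and write $c_-=a_-b_-^{\pm1}$ for the loop encircling that region. Otherwise $N_-$ is undefined. The upper twist region gives $N_+$ and $c_+$ in the same way. Precise definitions are in Section~\ref{secinv}.

\begin{thm}\label{thmb}
Let $\mathfrak k$ be a hyperbolic $2$-bridge link with group $G$. If $\mathfrak k$ has two components, then $G$ has exactly two Nielsen classes of generating pairs. If $\mathfrak k$ is a knot, choose $g_\pm$ with $g_\pm a_\pm g_\pm^{-1}=b_\pm$ and let $l_\pm$ be the longitude commuting with $a_\pm$. Then the Nielsen classes of generating pairs are represented by
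\begin{enumerate}
\item $P_\pm=(a_\pm,b_\pm)$,
\item $Q_\pm^j=(a_\pm,g_\pm l_\pm^j)$ with $j\in\Z$,
\item $R_\pm^k=(a_\pm,c_\pm^k)$ and $\bar R_\pm^k=(b_\pm,c_\pm^k)$, if $N_\pm$ is defined, with $k\mid N_\pm$ and $1<k<N_\pm$.
\end{enumerate}
These pairs are pairwise inequivalent, with one exception for twist knots: if $N_\pm=1$, then $P_\pm$ and two consecutive pairs $Q_\mp^j$, $Q_\mp^{j+1}$ form a single class.
\end{thm}

Pairs of the third kind occur, for example, for the knots $9_2$ and $10_1$. The generating pairs of torus knot groups were classified by Zieschang \cite{Z}, after work of Dunwoody and Pietrowski \cite{DP} on the trefoil. Hence Theorem~\ref{thmb} completes the classification for all 2-bridge knots. We do not treat the Dehn fillings that are also studied in \cite{HW}.

\smallskip Two special kinds of generating pairs have been classified before. The meridian pairs are the only generating pairs consisting of parabolic elements. This was announced by Agol, following work of Adams \cite{A}, and a proof was published by Aimi, Lee, Sakai and Sakuma \cite{ALSS}. The pairs that come from Heegaard splittings are given by the classification of unknotting tunnels, due to Kobayashi \cite{Ko} and Morimoto--Sakuma \cite{MS} for knots and to Adams--Reid \cite{AR} for links. Neither classification is used here.

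\smallskip Our proof takes place in the spine dual to the Sakuma--Weeks triangulation. We represent a generating pair by a 2-complex over the spine and apply Stallings folds \cite{St}, as Louder and Wilton \cite{LW} do for one-relator complexes. All moves respect J\o rgensen's involution, which is also the starting point of \cite{ALSS}. A smallest complex whose folding no longer collapses to a graph yields a complex that is immersed except at one point. Its role is like that of the almost normal surfaces of Rubinstein and Stocking \cite{Sto}. We then count curvature, using angle structures in the manner of Casson and Lackenby \cite{La} and Wise's sectional curvature \cite{W}. For a suitable choice of angles the exceptional point uses up all the curvature that a two-generator group allows, and this determines the complex.

\smallskip We first decide which of the listed pairs are equivalent. Then we describe the spine and construct the complex with one exceptional point. The last section analyses this complex and shows that the list is complete.

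\section{Nielsen invariants of pairs of elements}\label{secinv}

We write $\sim$ for Nielsen equivalence and put $[x,y]=xyx^{-1}y^{-1}$. Conjugate generating pairs are Nielsen equivalent, and every generating pair of the free group $F_2$ is a basis. By \emph{Nielsen's theorem} we mean the fact \cite{N} that an automorphism of $F_2$ acting trivially on the abelianization is inner.

\smallskip Let $S$ be the four-punctured sphere obtained from $\mathbb R^2\setminus\Z^2$ by dividing out the half-turns about lattice points. A slope $s$ determines a simple closed curve $\gamma_s$ in $S$ and two arcs joining punctures, one on each side of $\gamma_s$. The complement $M$ of a 2-bridge link $\mathfrak k$ is the union along $S$ of two rational tangle complements $V_\pm$. Up to homotopy, $V_\pm$ is $S$ with a disk attached along a curve $\gamma_{\mu_\pm}$. We assume throughout that $\mathfrak k$ is hyperbolic, which means that $\mu_-$ and $\mu_+$ have distance at least $3$ in the Farey graph. Put $G=\pi_1(M)$.

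If $r$ is adjacent to $\mu_\pm$, then $\gamma_{\mu_\pm}$ crosses each arc of slope $r$ once. So each side of $\gamma_r$ includes into $V_\pm$ as a homotopy equivalence. Thus the meridians at the ends of an arc of slope $r$, joined by that arc, form a basis $P_\pm=(a_\pm,b_\pm)$ of $\pi_1(V_\pm)$, and $\gamma_r$ represents $a_\pm b_\pm$ or $a_\pm b_\pm^{-1}$. This is the upper or lower \emph{meridian pair}. By Nielsen's theorem it is well defined up to conjugation, inversions and order. For knots we orient the meridians so that they are conjugate.

Suppose that there is a Farey path $\mu_-,r,s,\mu_+$ with an even number $2N$ of triangles at $r$ between $\mu_-$ and $s$. Then we put $N_-=N$, and $c_-=a_-b_-^{\pm1}$ is the class of $\gamma_r$. In suitable coordinates
\begin{equation}\label{eqpath}
\mu_-=\frac10,\quad r=\frac01,\quad s=\frac1{2N},\quad \mu_+=\frac qp,\qquad p=2Nq\pm1,\quad q\ge2 .
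\end{equation}
In particular $\mathfrak k$ is a knot and $p\ge4N-1$. As $p$ is odd, $s$ is the only neighbor of $\mu_+$ with even denominator less than $p$. So $N$ is determined by the knot, and so is $r$ if $N>1$. We define $N_+$ and $c_+$ symmetrically.

\begin{lem}\label{roots}
Suppose that $N=N_-$ is defined and let $a\in\{a_-,b_-\}$. Then $(a,c_-^Nac_-^{-N})$ is the upper meridian pair, up to conjugation, inversions and order.
\end{lem}

\begin{proof}
An arc of slope $\mu_-$ crosses $\gamma_r$ once. Take the crossing as base point, let $a,a'$ be the meridians at the ends of the arc, and let $c$ be the class of $\gamma_r$. The arc is parallel to a strand of the lower tangle, so $a'=a$ for suitable orientations. Moreover $(a,c)$ is a basis of $\pi_1(V_-)$. By Nielsen's theorem the two arcs give the bases $(a_-,c_-)$ and $(b_-,c_-)$, up to conjugation and inversions.

The $N$-th power of a Dehn twist along $\gamma_r$ takes the arc to an arc of slope $s$, and takes $(a,a')$ to a conjugate of $(a,c^{\pm N}a'c^{\mp N})$. This is the upper meridian pair because $s$ is adjacent to $\mu_+$. Changing the sign only conjugates and reorders the pair.
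\end{proof}

Thus all pairs in Theorem~\ref{thmb} generate $G$ and are equivalent to pairs as in Theorem~\ref{thma}.

For a knot let $\mathcal A=G'/G''\otimes\Q\cong\Q[t^{\pm1}]/(\Delta)$ be the Alexander module. It is non-zero, and $t-1$ acts invertibly on it. Call a generating pair $(y,x)$ \emph{normalized} if it maps to $(1,0)$ in $H_1(M)=\Z$. Then $x$ generates $\mathcal A$.

\begin{lem}\label{normalized}
Let $(y,x)\sim(y',x')$ be normalized pairs with $[y,x]=[y',x']=\kappa$. The centralizer of $\kappa$ is a cyclic subgroup of $G'$ that injects into $\mathcal A$. It contains an element $h$ such that $(y',x')=h(yx^\nu,x)h^{-1}$ for some $\nu\in\Z$. If $m\in\Q$ is defined by $h=m\kappa$ in $\mathcal A$, then
\[ y'y^{-1}=\big(\nu t-m(t-1)^2\big)x\quad\text{in }\mathcal A. \]
\end{lem}

\begin{proof}
In $\mathcal A$ we have $\kappa=(t-1)x\ne0$. Longitudes lie in $G''$, so $\kappa$ is not peripheral. Its centralizer is therefore cyclic, which gives the first claim. Nielsen's theorem gives $(y',x')=h(yx^\nu,x^{\pm1})h^{-1}$ for some $h\in G$. The negative sign would make $\kappa$ conjugate to $\kappa^{-1}$, which is impossible in a torsion-free Kleinian group. Hence $h$ commutes with $\kappa$, and $y'y^{-1}=(1-t)h+\nu tx$ in $\mathcal A$.
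\end{proof}

We also use the theorem of Crowell and Murasugi \cite{C,Mu}: Seifert's algorithm applied to an alternating knot diagram gives a surface of minimal genus, with first Betti number $\deg\Delta$.

\begin{prop}\label{distinct}
The pairs $P_+$ and $P_-$ are inequivalent. For a knot, the equivalences among the pairs listed in Theorem~\ref{thmb} are exactly those stated there.
\end{prop}

\begin{proof}
\emph{Different families.} Killing the squares of the meridians turns $G$ into a dihedral group. Its rotation subgroup is $\Z^2/\langle\mu_-,\mu_+\rangle\cong\Z/p$, where slopes are read as primitive vectors and $p\ge5$. The curve $\gamma_s$ maps to $\pm s$. For a generating pair $(x,y)$ exactly one of $x,y,xy$ maps to a rotation $d$, and Nielsen moves preserve $d$ up to sign. All equations between such invariants are meant up to sign.

The invariant $d_\pm$ of $P_\pm$ is the class of any neighbor of $\mu_\pm$. That of $Q^j_\pm$ is $d_\pm/2$, and that of $R^k_\pm$ and $\bar R^k_\pm$ is $kd_\pm$. The equation $d_+=d_-$ would give a common neighbor of $\mu_+$ and $\mu_-$, so $P_+\not\sim P_-$. In the same way $d_+=2d_-$ holds if and only if $N_-=1$. Also $d_\pm\ne d_\pm/2$, since $p>3$.

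Suppose that $R^k_-$ is in the list, so $N=N_-\ge4$ and $2\le k\le N/2$. Take $d_-$ as the unit of $\Z/p$. By \eqref{eqpath} the invariants of $P_-$, $Q_+^j$, $P_+$, $Q_-^j$ are $1$, $N$, $2N$, $(p-1)/2$. None is $\pm k$, since $p\ge4N-1$. If some $R_+^{k'}$ is also in the list, then $qd_+=d_-=2N_+d_+$. Since $q\le(p+1)/8$ and $2N_+\le(p+1)/2$, this forces $q=2N_+$. The invariant $2Nk'$ of $R_+^{k'}$ then lies strictly between $k$ and $p/2$.

It remains to compare the members of one family $Q^j$, to compare $R^k$ with $\bar R^k$, and to locate $P_\pm$ when $N_\pm=1$. We drop the subscripts $\pm$.

\smallskip\emph{The pairs $Q^j$.} We may take $g\in G'$. The pairs $(a,x_j)$ with $x_j=gl^j$ are then normalized, with commutator $u=ab^{-1}$. Suppose that $Q^j\sim Q^{j'}$ with $j\ne j'$. In Lemma~\ref{normalized} we have $h\neq1$, so $m\ne0$, and $\Delta$ divides $\nu t-m(t-1)^2$. Hence $\mathfrak k$ has genus one, so it is a double twist knot with two even twist regions.

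By \cite{HS} we then have
\[ G=\langle a,b\mid w^Baw^{-B}=b\rangle,\qquad w=Ua^{-1}U^{-1}a,\qquad U=u^A, \]
and the longitude is $w_0^{-B}w_1^B$, where $w_i=U^{-i}wU^i$. Here $u$ encircles the twist region at the end of $(a,b)$, which has $2|A|$ crossings, and the other region has $2|B|$ crossings. After reindexing, $x_j=w_0^B(w_0^{-B}w_1^B)^j$. The relation gives $AB(t-1)^2=t$ on $\mathcal A$. So $m=AB\nu$ and $h=U^{B\nu}$.

Two-generator subgroups of infinite index in $G$ are free or abelian \cite[Theorem~VI.4.1]{JS}. The subgroup $\langle U,w\rangle$ of $G'$ is non-abelian, as the longitude is non-trivial. So the $w_i$ freely generate a free group, and conjugation by $h$ shifts their indices by $-B\nu\ne0$. Since $hx_jh^{-1}=x_{j'}$, we get $\{j,j'\}=\{0,1\}$ and $|B|=1$.

Conversely, if the number $N$ of the other end is $1$, then $\mathfrak k$ is a twist knot and the presentation applies with $|B|=1$. From $aw^{-1}=UaU^{-1}$ we get
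\[ (a,UaU^{-1})\sim(a,w_0)\sim(aw^{-1},w)=U(a,w_1)U^{-1}. \]
By Lemma~\ref{roots} the first of these is the meridian pair of the other end.

\smallskip\emph{The pairs $R^k$ and $\bar R^k$.} Suppose that they are equivalent. If $c=ab^{-1}$, apply Lemma~\ref{normalized} to $(a,c^k)$ and $c(b,c^k)c^{-1}=(ac^{-1},c^k)$. Then $h$ commutes with $c^k$ and with $[a,c^k]$. Maximal abelian subgroups of $G$ are malnormal, so $h\ne1$ would force $a$ to commute with $c$. Thus $h=1$ and $k\nu=-1$, contrary to $k>1$.

If $c=ab$, apply the lemma to $(y,x)=(a,c^ka^{-2k})$ and to the conjugate $(y',x')$ of $(b,c^{-k}b^{2k})$ by $c^ka$. Both have commutator $\kappa=[a,c^k]$. The element $e=ca^{-2}$ generates $\mathcal A$, and $x=\sigma e$ with $\sigma=1+t^2+\dots+t^{2k-2}$. As $y'y^{-1}=c^kec^{-k}\kappa^{-1}$, the polynomial $\Delta$ divides
\[ t^{2k}-\big(\nu t-m(t-1)^2+t-1\big)\sigma . \]
This polynomial does not vanish at the roots of $\sigma$, so it is non-zero and $\deg\Delta\le2k\le N$. On the other hand, the twist region encircled by $c$ has at least $2N-1$ crossings in the alternating diagram. Its strands are parallel because $c=ab$. Seifert's algorithm gives $\deg\Delta\ge2N-2>N$, a contradiction.
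\end{proof}

\section{A spine for 2-bridge link complements}\label{secspine}

Sakuma and Weeks \cite{SW} constructed a layered ideal triangulation of $M$. By \cite[Appendix~A]{GF} it is realized in the complete hyperbolic structure by ideal tetrahedra of positive volume. We describe the dual spine $X$.

Let $T_{-1},T_0,\dots,T_{n+1}$ be the Farey triangles crossed by the geodesic from $\mu_-$ to $\mu_+$. In passing from $T_{k-1}$ to $T_k$ a slope $s_k^-$ is replaced by a slope $s_k^+$. For $0\le k\le n$ write $T_k=\{s_k^+,s_{k+1}^-,r_k\}$ and call $r_k$ a \emph{pivot}. Thus
\[ T_{k-1}\cap T_k=\{s_{k-1}^+,r_{k-1}\}=\{s_{k+1}^-,r_k\}\qquad(1\le k\le n). \]
We call $k$ a \emph{hinge} if $r_{k-1}\ne r_k$. There is a hinge, since otherwise $r_0$ would be adjacent to both $\mu_\pm$. From now on $h$ denotes the first hinge, so $r_0=s^-_{h+1}$.

The six arcs with slopes in $T_k$ triangulate $S$. The dual graph $\Gamma_k$ is a complete graph $K_4$, and its edges inherit the slopes. Its triangles encircle the punctures. The spine is a union of pieces $X_0,\dots,X_{n+1}$ with $X_k\cap X_{k+1}=\Gamma_k$.

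For $1\le k\le n$ the \emph{layer} $X_k\subset S\times[k-1,k]$ is the trace of the move from $\Gamma_{k-1}$ to $\Gamma_k$. The two edges of slope $s_k^-$ shrink to points, which expand to the edges of slope $s_k^+$. These two points are the vertices of the layer.

To describe $X_0$, number the vertices of $\Gamma_0$ so that the edges $12,34$ have slope $s_0^+$, the edges $23,14$ have slope $s_1^-$, and the edges $13,24$ have slope $r_0$. Add an arc $E$ joining $1$ and $2$ and an arc $E'$ joining $3$ and $4$. Attach bigons along $12\cup E$ and $34\cup E'$, and an octagon along
\begin{equation}\label{octagon}
2\to3\xrightarrow{E'}4\to2\xrightarrow{E}1\to4\xrightarrow{E'}3\to1\xrightarrow{E}2 .
\end{equation}
This is dual to the fold that closes up the triangulation. The piece $X_{n+1}$ is symmetric. For $k\le n$ the union $X_{\le k}=X_0\cup\dots\cup X_k$ is a spine of $V_-$. Exchanging the roles of the two ends is called \emph{turning $X$ over}.

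\smallskip The graphs $\Gamma_k$ are not part of the cell structure of $X$. They cross its edges and 2-cells transversally. The edges through $E$ and $E'$ are the \emph{floor edges}, and their counterparts in $X_{n+1}$ are the \emph{ceiling edges}.

Each vertex has two lower and two upper edges. Its link is a $K_4$ whose edges are the corners of 2-cells. In layer $k$ these are a \emph{bottom} corner between the lower edges, a \emph{top} corner between the upper edges, two opposite \emph{lateral} corners of slope $s_{k-1}^+$, and two opposite \emph{pivot} corners of slope $r_{k-1}$. Top and bottom corners are called \emph{polar}.

The two 2-cells containing the octagons are the \emph{tunnel cells}. The lower one has two bottom corners in layer $1$ and pivot corners in the layers $1,\dots,h$. It ends in two bottom corners in layer $h+1$, or in the bigons of $X_{n+1}$ if $h=n$. It passes twice over each floor edge, and the upper tunnel cell passes twice over each ceiling edge. In no other case does a 2-cell pass more than once over an edge.

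\smallskip We use two assignments of exterior angles $\theta$ to the corners. The \emph{geometric angles} are the dihedral angles of the hyperbolic tetrahedra, and they lie in $(0,\pi)$. The \emph{square angles} are given by
\[
\begin{array}{c|ccc}
&\text{polar}&\text{lateral}&\text{pivot}\\ \hline
\text{hinge}&0&\pi/2&\pi/2\\
\text{other layer}&0&\pi&0
\end{array}
\]
In both cases opposite corners at a vertex have the same $\theta$, the three values at a vertex add up to $\pi$, and the sum over each 2-cell is $2\pi$. For the square angles the last statement holds because the non-zero contributions to a 2-cell come from four corners at hinges or from two lateral corners in another layer.

The orientation-preserving isometries of $M$ are automorphisms of the triangulation and form a group of order $4$ or $8$; see \cite[Theorem~II.3.2]{SW} and \cite[Proposition~4.1]{ALSS}. Four of them, the \emph{translations}, are induced by $\Z^2$. The non-trivial ones act on each $\Gamma_k$ as the double transpositions. The others, if any, are induced by affine maps of $S$ exchanging $\mu_+$ and $\mu_-$, and they reverse the order of the layers. We take $X$ to be an equivariant deformation retract of $M$. Both angle assignments are invariant.

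\smallskip For the rest of the article we fix a generating pair $(x,y)$ of $G$. As observed by J\o rgensen (see \cite[Section~5.4]{Th}), some half-turn $\tilde\tau$ of $\mathbb H^3$ conjugates $x$ and $y$ to their inverses. Then $x\tilde\tau$ and $y\tilde\tau$ are half-turns too. All three induce the same involution $\tau$ of $M$ and of $X$.

\begin{lem}\label{involution}
If $\tau$ fixes a vertex of $X$, then the $\tau$-invariant corners at that vertex are the two polar corners.
\end{lem}

\begin{proof}
An orientation-preserving involution of a tetrahedron acts on its vertices as a double transposition. So the claim is clear if $\tau$ is a translation. Otherwise $\tau$ exchanges the upper and lower strands of $\mathfrak k$. It acts as $-1$ on $H_1(M)$, so it reverses each component of $\mathfrak k$ and hence fixes a puncture of $S$. The four punctures are the ideal vertices of every tetrahedron. Thus no tetrahedron is invariant.
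\end{proof}

Since $\tau$ preserves orientation, it reverses every invariant edge of $X$. We subdivide these edges at their midpoints. On an invariant 2-cell $\tau$ is a reflection or a rotation. We cut the cell along the axis in the first case, and along two radii to opposite corners in the second. On the resulting complex $X'$ the involution inverts no edge and acts freely on the set of 2-cells.

Give each corner of $X$ the length $\pi-\theta$. The corners at the new vertices get length $\pi$, and a corner that is cut is halved. By symmetry the exterior angles of each 2-cell of $X'$ still add up to $2\pi$. For a graph $\Lambda$ mapped to a link of $X'$, of total length $|\Lambda|$, put
\[ \lambda(\Lambda)=\pi\chi(\Lambda)+|\Lambda| . \]
For a finite complex $Y$ mapped combinatorially to $X'$, the Gauss--Bonnet formula reads
\begin{equation}\label{GB}
\sum_{u\in Y^{(0)}}\big(\lambda(\lk u)-2\pi\big)=-2\pi\chi(Y).
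\end{equation}

\begin{lem}\label{links}
The following hold for both angle assignments.
\begin{enumerate}
\item A non-empty subgraph of a link of $X'$ has $\lambda\ge\pi$. If it contains a cycle then $\lambda\ge2\pi$.
\item Let $\Lambda$ be a finite graph immersed in a link of $X'$, with at least one edge and no vertex of valence one. Then $\lambda(\Lambda)\ge2\pi$, and $\lambda(\Lambda)\ge3\pi$ unless $\Lambda$ is connected and embedded.
\end{enumerate}
\end{lem}

\begin{proof}
Trees have $\lambda\ge\pi$, and attaching a pendant edge does not decrease $\lambda$. So for (1) it suffices to consider connected subgraphs in which all valences are at least two. At the new vertices of $X'$ these have $\lambda=2\pi$. In $K_4$ a triangle has $\lambda=2\pi$, and a subgraph containing all four vertices has
\begin{equation}\label{missing}
\lambda=2\pi+\sum_{\text{missing corners}}\theta .
\end{equation}

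For (2) let $\Lambda_j$ be the set of points of the link with at least $j$ preimages. It is a subgraph because the map is an immersion, and $\lambda(\Lambda)=\sum_j\lambda(\Lambda_j)$. Since $\Lambda_1$ contains a cycle, (2) follows from (1).
\end{proof}

The \emph{degree} of an edge is the number of times that 2-cells pass over it. A vertex lying over a vertex of $X$ is \emph{full} if its link is all of $K_4$. It is \emph{regular} if it is full or its link is a triangle. All edges at a regular vertex have the same degree, $3$ or $2$.

Consider a subgraph of $K_4$ that contains a cycle and has $\lambda=2\pi$. For the geometric angles, \eqref{missing} shows that it is a triangle or $K_4$. For the square angles it satisfies:
\begin{itemize}
\item[(F)] It is a triangle, or it contains both lateral corners and, at a hinge, also both pivot corners.
\end{itemize}

\section{Folding complexes over the spine}

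A \emph{complex over $X'$} is a finite connected 2-complex $Y$ with a combinatorial map to $X'$ and an involution covering $\tau$, again written $\tau$. We require that the 2-cells be attached along distinct closed lifts of the attaching maps of $X'$. We call $Y$ \emph{immersed} if its 1-skeleton is immersed. In that case all links embed, by uniqueness of lifts. Folding the 1-skeleton \cite{St} and discarding duplicate 2-cells turns any $Y$ into a canonical immersed complex $\bar Y$ over $X'$.

An edge is \emph{free} if it has degree one. We call $Y$ \emph{collapsible} if every subcomplex containing a 2-cell has a free edge. We say that $Y$ \emph{carries} $(x,y)$ if some generating pair of $\pi_1(Y)$ maps to a conjugate of $(x,y)$. Folding preserves this property. If $Y$ carries $(x,y)$ and $\pi_1(Y)$ is free, then $\pi_1(Y)$ has rank two and each of its bases maps to a pair equivalent to $(x,y)$. In particular a collapsible complex carrying $(x,y)$ has Euler characteristic $-1$.

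\begin{prop}\label{critical}
Suppose that $(x,y)$ is not equivalent to $P_+$ or $P_-$. Then it is carried by a complex $Y$ over $X'$ with $\chi(Y)=-1$, all of whose edges have degree $2$ or $3$, and which is immersed except at one $\tau$-fixed vertex $v$. The link of $v$ is immersed. It consists of two disjoint graphs $\Lambda$ and $\tau\Lambda$ joined by an arc $\beta$, where $\Lambda$ is connected, embedded and has all valences at least two. After erasing the subdivision, except for the point $v$, one of the following holds.
\begin{itemize}
\item[(A)] The point $v$ lies over a vertex of $X$. The arc $\beta$ is a polar corner, possibly extended at both ends by lateral corners if the layer is not a hinge. The graph $\Lambda$ and the links of all other vertices satisfy \textup{(F)}.
\item[(B)] The point $v$ lies over the midpoint of an edge. The arc $\beta$ is the $\tau$-invariant corner at that midpoint, and $\Lambda$ is the circle formed by the other two corners. All other vertices are regular.
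\end{itemize}
Moreover, if $\beta$ is a single corner, then the $2$-cell $C$ containing it satisfies:
\begin{itemize}
\item[$(*)$] If all edges of $C$ have degree $3$, then $C$ passes twice over some edge.
\end{itemize}
\end{prop}

\begin{proof}
Let $\mathcal W$ be the set of collapsible complexes $W$ over $X'$ that carry $(x,y)$ and for which $\bar W$ is not collapsible.

\smallskip\emph{Step 1: $\mathcal W$ is not empty.} Choose vertices of the universal cover of $X'$ fixed by $\tilde\tau$, $x\tilde\tau$ and $y\tilde\tau$. Join the first to the other two by non-trivial edge paths. The projections of these paths and their $\tau$-images form a wedge of two circles representing $x$ and $y$.

Together with finitely many conjugates of attaching maps, these loops generate the fundamental group of the 1-skeleton of $X'$. Choose such conjugates, at least one for each 2-cell and invariantly under $\tau$. For each of them attach a disk to the wedge point by a path. The resulting complex is collapsible. It folds onto $X'$, which has no free edge.

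\smallskip\emph{Step 2: the construction of $Y$.} Choose $W\in\mathcal W$ with the least number of edges. Let $e$ be any free edge of $W$ and $c$ its 2-cell. Removing $c,e,\tau c,\tau e$ leaves a smaller collapsible complex $Z$ carrying $(x,y)$. By minimality $\bar Z$ is collapsible. Reattaching $c,e,\tau c,\tau e$ to $\bar Z$ gives an element of $\mathcal W$, since the result folds to $\bar W$. Minimality now shows that $Z$ is immersed. The same argument applies to the removal of a pendant edge and its $\tau$-image.

The complex $W$ is not immersed, so it has distinct oriented edges $e_1,e_2$ with the same origin and the same image. By the preceding paragraph, for any such pair,
\begin{equation}\label{freeedges}
\text{every free or pendant edge of $W$ is one of } e_1,\ e_2,\ \tau e_1,\ \tau e_2 .
\end{equation}

As $W$ has a 2-cell, it has a free edge. Fix $e,c,Z$ as above. If $e$, with one of its orientations, has the same origin and image as an edge of $Z$, call that edge $e'$. Otherwise $e$ and $\tau e$ have the same origin and image, for a suitable orientation, and this origin and image are fixed by $\tau$. In that case add to $Z$ a $\tau$-fixed pendant edge $e'$ with this origin and image. In both cases $Z$ is immersed and collapsible.

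Replacing $e$ by $e'$ in the boundary of $c$ gives a path $\gamma$ in $Z$. It runs from the terminal vertex $v_1$ of $e$ to the terminal vertex $v_2$ of $e'$. Let $Y$ be obtained from $Z$ by identifying $v_1$ with $v_2$ and $\tau v_1$ with $\tau v_2$, and attaching $c$ and $\tau c$ along $\gamma$ and $\tau\gamma$ unless they are duplicates. Then $Y$ arises from $W$ by folding and has fewer edges. So it carries $(x,y)$ and is not collapsible.

If $c$ and a 2-cell of $Z$ ran over the same edge with the same image and position, then uniqueness of lifts would make $c$ a duplicate. We would have $Y=Z$, which is collapsible. Since also $c$ and $\tau c$ have different images, all links of $Y$ are immersed. The edge $e'$ is not free in $Y$, for otherwise $Y$ would be collapsible. By \eqref{freeedges}, $Y$ has no free or pendant edges. So all terms on the left of \eqref{GB} are non-negative by Lemma~\ref{links}. In particular $v_1\ne v_2$, as otherwise $\chi(Y)=1$.

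\smallskip\emph{Step 3: the identified vertices.} Let $v$ be the image of $v_1$ in $Y$, and let $\epsilon$ be the corner of $c$ between the two ends of $\gamma$. Away from $v$ and $\tau v$ the complex $Y$ is immersed. For $j=1,2$ let $\Lambda_j\subset\lk v$ consist of the directions at $v_j$ in $Z$ and the corners between them other than $\epsilon$ and $\tau\epsilon$. These graphs are embedded. There are three cases.

Suppose first that $v_1,v_2,\tau v_1,\tau v_2$ are distinct. Then $\chi(Y)=-1$ and $\lk v=\Lambda_1\cup\epsilon\cup\Lambda_2$. Each $\Lambda_j$ contains a cycle, since $Y$ has no free edge. For the geometric angles we get $\lambda(\lk v)\ge3\pi+|\epsilon|>3\pi$. The same holds at $\tau v\ne v$, contrary to \eqref{GB}.

Suppose next that $\{v_1,v_2\}$ is $\tau$-invariant. Then $\chi(Y)=0$, so all links have $\lambda=2\pi$. Hence $Y$ is immersed and every link containing a corner is connected. As $Y$ is connected, no edge has degree zero. The halves of the subdivided cells therefore occur in pairs, and we can erase the subdivision. The geometric angles show that all vertices are regular. So $Y$ is a closed surface or a cover of $X$. The group of a surface with $\chi=0$ does not map onto $G$, so $Y$ is a cover. It is $\pi_1$-surjective, hence $Y=X$.

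Now $\epsilon\cup\tau\epsilon$ disconnects the link of $v$ in $X'$. Neither $K_4$ nor a theta graph is disconnected by removing two edges. So $\epsilon$ and $\tau\epsilon$ are the halves of one corner, or $v$ is the center of a rotated cell. In both cases $c\cup\tau c$ is a 2-cell $C$ of $X$, and $Z$ is $X\setminus C$ with pendant edges attached. As $Z$ is collapsible, $C$ passes twice over an edge, so it is a tunnel cell. Removing the lower tunnel cell from $X$ leaves a spine of $V_+$, and symmetrically. Thus $(x,y)\sim P_\pm$, which was excluded.

In the remaining case exactly one of the two vertices is fixed, say $v_2$. Then $\chi(Y)=-1$ and
\[ \lk v=\Lambda_1\cup\epsilon\cup\Lambda_2\cup\tau\epsilon\cup\tau\Lambda_1, \]
where $\Lambda_1$ contains a cycle. By \eqref{GB},
\[ 4\pi\ge\lambda(\lk v)=2\lambda(\Lambda_1)+\lambda(\Lambda_2)-2\pi+2|\epsilon| . \]
With the geometric angles this shows that $\Lambda_1$ is connected and $\Lambda_2$ is a tree. Thus $\epsilon\cup\Lambda_2\cup\tau\epsilon$ is an arc. Prolong it to an arc $\beta$ whose ends are the first vertices of valence three. Then $\lk v=\Lambda\cup\beta\cup\tau\Lambda$ as claimed, and for both angle assignments
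\begin{equation}\label{budget}
4\pi\ge\lambda(\lk v)=2\lambda(\Lambda)-\pi+|\beta|\ge3\pi+|\beta| .
\end{equation}

Since $\tau$ reverses $\beta$, this arc contains a whole $\tau$-invariant corner at a vertex of $X$ or at the midpoint of an edge. At a vertex the corner is polar by Lemma~\ref{involution}, so it has length $\pi$ for the square angles. At a midpoint it has length $\pi$ for the geometric angles. For the respective angles equality holds throughout \eqref{budget}, and all other links have $\lambda=2\pi$. As before, no edge has degree zero and the subdivision can be erased. This gives (A) and (B).

Finally, if $\beta$ is a single corner then $C=c\cup\tau c$. The other 2-cells of $Y$ are those of the collapsible complex $Z$, so removing $C$ creates a free edge. This proves $(*)$.
\end{proof}

\section{Generating pairs of 2-bridge link groups}

We now show that the list is complete.

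\begin{thm}\label{main}
Every generating pair of $G$ is Nielsen equivalent to $P_+$ or $P_-$ or, if $\mathfrak k$ is a knot, to one of the pairs $Q^j_\pm$, $R^k_\pm$, $\bar R^k_\pm$.
\end{thm}

Theorem~\ref{thma} follows by Lemma~\ref{roots}, and Theorem~\ref{thmb} follows by Proposition~\ref{distinct}. In particular every class contains a pair $(a,g)$ whose first entry is a prescribed meridian. For two such pairs we have $(a,g,1)\sim(a,g,g')\sim(a,g',1)$, which gives the following.

\begin{cor}
Any two generating pairs of a hyperbolic $2$-bridge link group become Nielsen equivalent after one stabilization.
\end{cor}

The proof of Theorem~\ref{main} needs four lemmas. Let $Y$, $v$, $\Lambda$ and $\beta$ be as in Proposition~\ref{critical}. We write $Y_{\le k}$ for the preimage of $X_{\le k}$. In case (A) let $i$ be the layer of $v$. After turning $X$ over if necessary, the polar corner in $\beta$ is a bottom corner.

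For a vertex $u$ of $Y$ let $\lat(u)$, $\piv(u)$ and $\pol(u)$ be the numbers of its lateral, pivot and polar corners.

\begin{lem}\label{count}
In case \textup{(A)} the arc $\beta$ is a single corner and $\Lambda$ is a triangle containing a top corner. Moreover one of the following holds.
\begin{itemize}
\item[(I)] Exactly one vertex $f\ne v$ is not regular. It lies in layer $i$, and its link is $K_4$ minus a polar corner.
\item[(II)] We have $i<n$ and there is no hinge above $i$. All vertices other than $v$ in the layers $\le i$ are regular. The sum of $\lat-\piv$ over layer $i+1$ is $2$.
\item[(III)] We have $i>1$ and there is no hinge below $i$. All vertices other than $v$ in the layers $\ge i$ are regular. The sum of $\lat-\piv$ over layer $i-1$ is $2$.
\end{itemize}
\end{lem}

\begin{proof}
By (F) we have $\lat\ge\piv$ at all vertices, with equality at hinges. At vertices other than $v$ we also have $\lat\ge\pol$, and such a vertex is regular if and only if all three numbers agree. At $v$ the number $\lat-\pol$ is odd and at least $-1$. It equals $-1$ only if $\beta$ is a single corner and $\Lambda$ has as many polar as lateral corners. In that case $\Lambda$ has no bottom corner, because the link is immersed, so it is a triangle with a top corner.

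Let $\ell(s)$ be the number of edges of slope $s$ in the preimage of $\Gamma_k$. This is the same for all $k$ with $s\in T_k$. Summing over the vertices in layer $k$ gives
\[ \sum\pol=\ell(s_k^-)+\ell(s_k^+),\qquad \sum\lat=2\ell(s_{k-1}^+),\qquad \sum\piv=2\ell(r_{k-1}). \]
The equality at hinges shows that $\ell(r_k)=L$ is independent of $k$. It follows that $\ell(s_{k-1}^+)=\ell(s_{k+1}^-)$ for $1\le k\le n$. Write this number as $L+\phi_k$. Counting octagons gives $\ell(s_1^-)=\ell(s_n^+)=L$. With $\phi_0=\phi_{n+1}=0$ we obtain, in layer $k$,
\[ \sum(\lat-\piv)=2\phi_k,\qquad \sum(\lat-\pol)=2\phi_k-\phi_{k-1}-\phi_{k+1}. \]

So $\phi$ is non-negative, vanishes at hinges, and is concave on $[0,i]$ and on $[i,n+1]$. If it vanishes at an interior point of one of these intervals, then it vanishes on that interval. As there is a hinge, $\phi_i=0$. The sum of $\lat-\pol$ over layer $i$ is therefore $-\phi_{i-1}-\phi_{i+1}\le0$. Hence $v$ contributes $-1$, and $(\phi_{i-1},\phi_{i+1})$ is $(0,0)$, $(0,1)$ or $(1,0)$. These are the cases (I), (II) and (III).
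\end{proof}

Thus the 2-cell $C$ is defined and satisfies $(*)$ in all cases. In case (A) the vertex $v$ has two lower edges, of degree $3$, and four upper edges, of degree $2$. In case (B) we put $i=n+1$.

\begin{lem}\label{tunnel}
Assume case \textup{(I)}, \textup{(II)} or \textup{(B)}. In case \textup{(B)} turn $X$ over if necessary. Then $C$ lies over the lower tunnel cell, and the component of $Y_{\le i-1}$ meeting $C$ maps homeomorphically onto $X_{\le i-1}$.
\end{lem}

\begin{proof}
We first show that $C$ passes twice over a floor edge of degree $3$.

Consider case (B). No 2-cell of $X$ passes three times over an edge, so by symmetry $C$ passes through $v$ only once. All other vertices are regular, so all edges of $C$ have degree $3$. By $(*)$ it passes twice over an edge, and we may assume that this is a floor edge. Then $\tau$ preserves the lower tunnel cell and is a translation. It fixes no vertex of any $\Gamma_k$, so the edge under $v$ is a floor or ceiling edge. The lower tunnel cell passes over it just once. So it is a ceiling edge and $h=n$.

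Consider (I) and (II) with $i>1$. The cell $C$ has no corners above layer $i$. Besides $\beta$ it has at most one corner in layer $i$, and this occurs only for the lower tunnel cell. So every edge of $C$ is reached from a lower edge of $v$ through regular vertices, and has degree $3$. By $(*)$ it passes twice over an edge. This is a floor edge, since the slope $s_i^-$ is not in $T_n$.

Consider (I) and (II) with $i=1$. Then $C$ lies over the lower tunnel cell. Let $f'$ be the vertex at its other bottom corner in layer $1$. It is fixed by $\tau$, so its link is not a triangle. By Lemma~\ref{count} its lower edges have degree $3$. Thus all floor edges of $C$ have degree $3$.

Suppose that $C$ passes over no edge twice. By \eqref{octagon}, one half of $\partial C$ runs from $v$ along a floor edge to a vertex $u$, then along an arc $\omega$ above layer $1$ to a vertex $u'$, and then along a floor edge to $f'$. Here $u$ and $u'$ lie over different vertices of layer $1$. Clearly $u\ne v$, and $u'\ne v$ because no edge is repeated. So each of $u,u'$ is full or equal to $f$. In case (I) one of them is full and the interior vertices of $\omega$ are regular. In case (II) both are full, and $\omega$ has only two edges because $h=1$. So all edges of $\omega$ have degree $3$, and by symmetry so do all edges of $C$. This contradicts $(*)$.

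\smallskip In all cases $\tau$ is a translation that acts on $C$ as a reflection. The translation $(12)(34)$ rotates the octagon \eqref{octagon}, so $\tau$ is one of the two that exchange the floor edges. Hence $C$ passes twice over each of two floor edges of degree $3$. Its octagon and the bigons at these edges form a component of $Y_{\le0}$ that is a copy of $X_0$.

If $k<i$ and we have a copy of $X_{\le k-1}$, then the two edges of slope $s_k^-$ in its copy of $\Gamma_{k-1}$ shrink to regular vertices with edges of degree $3$. These vertices are full, so the copy extends over $X_k$. The lemma follows by induction.
\end{proof}

In cases (I) and (II) let $V$ be the component of $Y_{\le i}$ containing $v$. The two edges of slope $s_i^-$ in the copy of $\Gamma_{i-1}$ shrink to $v$ and to a second vertex $f'$. The lower edges of $f'$ have degree $3$. These are the only vertices of $V$ in layer $i$, and $V$ deformation retracts to the copy of $X_{\le i-1}$. So $\pi_1(V)=\pi_1(V_-)$.

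The frontier of $V$ lies over $\Gamma_i$. It consists of two disjoint triangles, coming from $\Lambda$ and $\tau\Lambda$, together with an edge joining them if $f'$ has a top corner. Each triangle represents a meridian.

\begin{lem}\label{annulus}
In cases \textup{(I)} and \textup{(B)}, $\mathfrak k$ is a knot and $(x,y)\sim Q_-^j$ for some $j$.
\end{lem}

\begin{proof}
In case (I), a frontier edge of slope $s_{i+1}^-$ joins an upper edge of $v$ to an upper edge of $f'$. These two edges of $Y$ coincide if $i=n$, and meet at a regular vertex otherwise. So both have degree $2$. Hence $f'=f$ has no top corner, and the frontier of $V$ consists of the two triangles.

In case (B) we define $V$ as follows. Use the notation of \eqref{octagon} for $X_{n+1}$, with $v$ over the midpoint of $E$. The two bigons on the copy of $\Gamma_n$ belong to $C$, and they provide lifts of $E$ and $E'$. The midpoint of $E$ divides the boundary of the octagon into two loops, homotopic to the triangles $234$ and $143$. Each loop lifts to half of the boundary of an octagon of $Y$. The other half leaves $v$ along an edge of degree $2$. Cut these two octagons along their diagonals from $v$ to $v$. Let $V$ be the union of the copy of $X_{\le n}$, the two bigons and the two half-octagons adjacent to it. Again $\pi_1(V)=\pi_1(V_-)$, and the two diagonals represent meridians.

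In both cases all vertices outside $V$ are regular, and no edge of degree $3$ leaves $V$. The 1-skeleton is connected, so all edges not contained in $V$ have degree $2$. Hence $Y$ is obtained from $V$ by attaching a compact surface along its two boundary circles, which go to meridians. This surface has Euler characteristic $\chi(Y)-\chi(V)=0$. It is connected because meridians are non-zero in $H_1(M;\Z/2)$. So it is an annulus.

The two meridians belong to different strands of the lower tangle, since otherwise $H_1(Y;\Z/2)$ would have rank three. Therefore
\[ \pi_1(Y)=\langle a_-,b_-,g\mid ga_-g^{-1}=b_-^{\pm1}\rangle \]
is free on $a_-$ and $g$, and $(x,y)\sim(a_-,g)$. It follows that $\mathfrak k$ is a knot and that the sign is positive. The centralizer of $a_-$ in $G$ is $\langle a_-,l_-\rangle$, so $g\in g_-l_-^j\langle a_-\rangle$ for some $j$.
\end{proof}

We treat the remaining two cases together. In case (II) the vertex $f'$ is full, and \emph{we now turn $X$ over in this case}. In both cases we then have $i\ge2$ and no hinge below $i$. The vertices other than $v$ in layer $i$ are regular, and the sum of $\lat-\piv$ over layer $i-1$ is $2$.

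For $k\le i$ the four edges of $\Gamma_k$ whose slope is not $r_0$ form the curve $\gamma_{r_0}$. Their trace up to the height of the vertices of layer $i$, together with the bigons of $X_0$, is an annulus $\Omega\subset X$. Draw $\Omega$ with horizontal circumference $2$, so that the vertices of each layer are at distance $1$ from each other. It is tiled by diamonds, cut off at the top and at the floor. The lateral corners are the left and right corners of the diamonds. Of the two pivot corners at a vertex, one is \emph{rising} (from lower left to upper right) and one is \emph{falling}.

Up to this height the lower tunnel cell is a band attached to $\Omega$ along two \emph{U-paths}. A U-path starts in layer $i$ and descends to the right through falling corners. It runs along two floor edges, with a bottom corner between them, and ascends to the right through rising corners to layer $i$. In total it advances by $i+1$.

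Let $D$ be the preimage of $\Omega$ in $Y$. In case (II) we split $v$ into two points of $D$, one for $\Lambda$ and one for $\tau\Lambda$. In case (III) the vertex $v$ looks like a full vertex from below, and we treat it as one. \emph{Row $k$} is the part of $D$ at the height of the vertices of layer $k$. It is a union of circles and intervals whose edges are the horizontal diagonals of diamonds.

By (F) the ends of the intervals are exactly the vertices whose link is a triangle. Call an end \emph{expanding} if it has a bottom corner and \emph{contracting} if it has a top corner. We use three rules.
\begin{itemize}
\item[(R1)] The pivot corner of an expanding left end or a contracting right end is rising. That of the other ends is falling.
\item[(R2)] An interior vertex of a row $k<i$ that lacks a polar corner has both pivot corners.
\item[(R3)] The left vertex of a floor edge has a falling corner if and only if the right vertex has a bottom corner, and symmetrically.
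\end{itemize}
Rule (R1) lists the triangles in $K_4$, rule (R2) holds because there are no free edges, and (R3) describes the U-paths. Call a component of a row \emph{narrow} if it is a single edge with one expanding and one contracting end.

\begin{lem}\label{fan}
Row $i$ consists of circles, narrow components, and one interval $J$ with two edges and two expanding ends. The interval $J$ contains $v$. A narrow component continues as a narrow component through all lower rows.

The component $D_0$ of $D$ containing $J$ meets row $i$ only in $J$. Its fundamental group is generated by a loop that winds $k$ times around $\Omega$, where $2<2k<i+2$ and $2k\mid i+2$. It contains two U-paths, and the two edges of $J$ close them up to homotopic loops.
\end{lem}

\begin{proof}
\emph{Row $i$.} Consider an edge of row $i$ and the lowest vertex $u$ of its diamond. If the left vertex of the edge is a contracting end, then $u$ has no left corner. So $u$ is a contracting left end and has no rising corner. The right vertex of the edge is then an expanding end, and the component is narrow. The same holds with left and right exchanged.

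If neither vertex is a contracting end, then $u$ has both lateral corners, and $\lat(u)-\piv(u)$ is the number of expanding ends of the edge. Vertices of row $i-1$ without a top corner have $\lat=\piv$. As the sum of $\lat-\piv$ is $2$, there is exactly one interval $J$ that is not narrow, and both its ends are expanding.

In case (II) the vertices of $J$ are $f'$ and the two copies of $v$. In case (III) the two neighbors of $v$ in row $i$ are exchanged by $\tau$, and we must show that they are not full. Suppose that they are. The cell $C$ is the diamond below $v$. Its left vertex has a falling corner and its right vertex a rising one. If $i>2$, its lowest vertex has both pivot corners and hence both lateral corners. If $i=2$, two U-paths run over its floor edge. Either way all edges of $C$ have degree $3$. As $C$ is not a tunnel cell, this contradicts $(*)$.

\smallskip\emph{Narrow components.} Consider one in a row $j\ge2$, say with expanding left end $w$ and contracting right end $z$. As above, the lowest vertex $z'$ of its diamond is a contracting right end. Its left neighbor $w'$ has no top corner, because $w$ has no left corner. If $w'$ were interior, it would have a falling corner by (R2). For $j=2$ this contradicts (R3), since $z'$ has no bottom corner. For $j>2$ the lowest vertex of the diamond between $w'$ and $z'$ would have a falling corner. But that vertex is again a contracting right end, contrary to (R1). So $w'z'$ is narrow.

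\smallskip\emph{The component $D_0$.} Build $D$ from row $i$ downwards. Passing a vertex with a top corner, or an expanding end, does not change the homotopy type. The outer lower edge of an expanding end above row $1$ leads to another expanding end, or to an interior vertex without top corner at which two expanding ends \emph{merge}. In row $1$ the expanding ends are joined in pairs by floor edges without bigons. So $D$ is homotopy equivalent to row $i$ with arcs attached that join its expanding ends in pairs.

Narrow components never merge, so the two ends of $J$ can merge only with each other. Suppose that they do not. By downward induction, $J$ continues in each row $j<i$ as an interval with $i-j+3\ge4$ vertices. In it only the two leftmost vertices have rising corners, and only the two rightmost have falling corners. By (R2) all its vertices then have bottom corners, which keeps the induction going. In row $1$ the second vertex has a bottom corner, so the first has a falling corner by (R3). This is a contradiction.

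So the ends of $J$ merge in some row $j$ with $1\le j\le i-1$. There they close up a circle of length $i-j+2$. This length is an even number $2k$, the circle generates $\pi_1(D_0)$, and $D_0$ meets row $i$ only in $J$.

Number the vertices of $J$ by $0,1,2$ from the left. The U-paths of $D_0$ start at $1$ and $2$ and end at $0$ and $1$. If they joined $1$ to $1$ and $2$ to $0$, we would get loops advancing by $i+1$ and by $i+3$. These numbers are not both multiples of $2k\ge4$. So they join $1$ to $0$ and $2$ to $1$. The edges of $J$ close them up to two loops that advance by $i+2$. These loops are homotopic in $D_0$, and $2k\mid i+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{critical} and Lemmas~\ref{count} and~\ref{annulus}, only the cases (II) and (III) remain.

\smallskip We show that (III) does not occur. A component of $D$ containing a circle of row $i$ meets that row only in this circle. Take the vertices of all such components, together with all full vertices other than $v$ in the layers $\ge i$. No edge leaves this set, and it does not contain $v$. So it is empty. By Lemma~\ref{fan} all vertices outside $D_0$ then have triangles as links. Hence all edges not in $D_0$ have degree $2$.

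Regard the closure of $Y\setminus D_0$ as a 2-chain modulo $2$. Its boundary is the sum of $J$ and the two U-paths, which bounds in $D_0$ by Lemma~\ref{fan}. Thus $H_2(Y;\Z/2)\ne0$. This is impossible, since $\chi(Y)=-1$ and $\pi_1(Y)$ has two generators.

\smallskip Consider (II), with $X$ turned over. Now $V$ lies above the level $\Gamma_{i-1}$ and $\pi_1(V)=\pi_1(V_+)$. The cell $C$ lies over the upper tunnel cell, so the slope $s=s_i^+$ is adjacent to $\mu_+$. The frontier of $V$ consists of two triangles joined by an edge. Across layer $i$ it is homotopy equivalent to $\Gamma_i$ minus one edge of slope $s$, which is a spine of one side of $\gamma_s$. So its inclusion into $V$ induces an isomorphism of fundamental groups.

The frontier consists of an arc in $D_0$ and two edges of slope $r_0$, one in each triangle. These two edges lie in a single band, attached along the two U-paths of $D_0$. As $Y$ is connected, it is the union of $V$, $D_0$ and this band. Hence $\pi_1(Y)=\pi_1(Y_{\le i-1})$. This group is free on one of the triangles, which crosses the band once, and a generator of $\pi_1(D_0)$.

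In the same way $\pi_1(X_{\le i-1})=\pi_1(V_-)$ is free on the image $a$ of that triangle and the core $c$ of $\Omega$. So $(x,y)\sim(a,c^k)$, where $a$ is a meridian and $c$ is the class of $\gamma_{r_0}$.

The Farey path $\mu_-,r_0,s,\mu_+$ has the $i+2$ triangles $T_{-1},\dots,T_i$ at $r_0$. By Lemma~\ref{fan} the number $N_-=(i+2)/2$ is defined, $k\mid N_-$, and $1<k<N_-$. By Nielsen's theorem the basis $(a,c)$ is $(a_-,c_-)$ or $(b_-,c_-)$, up to conjugation and inversions. Thus $(x,y)$ is equivalent to $R_-^k$ or to $\bar R_-^k$.
\end{proof}

\end{document}
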